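\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\de}{\mathrm{d}}
\newcommand{\m}{\mathrm{m}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}

\title{\textsc{A short proof of the cone theorem\\ for metric measure spaces}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
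We give a short proof of Ketterer's cone theorem: for $K\geq0$ and $N\geq1$, the
$(K,N)$-cone over a metric measure space $F$ is $RCD^*(KN,N+1)$ exactly when $F$
is $RCD^*(N-1,N)$ and has diameter at most $\pi$. The passage from the cone to
$F$ is proved for all $K\in\R$ and $N\geq0$. Both directions are read off from
one identity for the $\Gamma_2$-operator. On the spherical cone we apply it to an
explicit basis of eigenfunctions with bounded gradient. This makes Weyl's limit
point criterion and all a priori estimates on the cone unnecessary.
\end{abstract}

\tableofcontents

\section{Introduction}

Cones are the basic singular models of comparison geometry. They occur as tangent
spaces, as blow-downs and as equality cases of rigidity theorems, and a curvature
bound for a cone should amount to a curvature bound for its cross-section. For
Alexandrov spaces this is classical \cite{bbi}.

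For Ricci curvature the natural framework is the curvature-dimension condition of
Lott--Villani \cite{lv} and Sturm \cite{sturm}, in its reduced \cite{bs1} and
Riemannian \cite{ags2,gigli,eks} form $RCD^*$. Bacher and Sturm \cite{bs2}
treated cones over Riemannian manifolds, and Ketterer \cite{k1} settled the
general case. Write $\Con_K^N(F)$ for the $(K,N)$-cone over $F$ (Definition
\ref{def:cone}). The aim of this article is a short proof of both halves of his
theorem.

\begin{theorem}\label{thm:one}
Let $K\geq0$ and $N\geq1$. If a metric measure space $F$ satisfies
$RCD^*(N-1,N)$ and $\diam F\leq\pi$, then $\Con_K^N(F)$ satisfies
$RCD^*(KN,N+1)$.
\end{theorem}

\begin{theorem}\label{thm:two}
Let $K\in\R$ and $N\geq0$, and let $F$ be a metric measure space for which
$\Con_K^N(F)$ satisfies $RCD^*(KN,N+1)$.
\begin{itemize}
\item[(1)] If $N\geq1$, then $\diam F\leq\pi$ and $F$ satisfies $RCD^*(N-1,N)$.
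\item[(2)] If $N<1$, then either $F$ is a point, or $N=0$ and $F$ consists of two
points $x,y$ with $\de_F(x,y)\wedge\pi=\pi$.
\end{itemize}
\end{theorem}

The truncation in (2) is unavoidable, since the cone depends only on
$\de_F\wedge\pi$.

\begin{corollary}
For $K\geq0$ and $N\geq1$, the condition $RCD^*(KN,N+1)$ for $\Con_K^N(F)$ is
equivalent to the conditions $RCD^*(N-1,N)$ and $\diam F\leq\pi$ for $F$.
\end{corollary}

These two theorems and Gigli's splitting theorem are the ingredients of the
maximal diameter theorem in \cite[Section 5.4]{k1}. We do not repeat that
deduction.

\paragraph{Earlier proofs}
In \cite{k1} Bochner's inequality is first proved for a Dirichlet form on the
cone, on functions built from eigenfunctions of $F$. Most of the work lies in
extending it to the whole domain. A core is found with Weyl's limit point
criterion, and the cases $N<3$ and $N\geq3$ are treated separately. Gradient
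bounds for the test functions come from the cone theorem for weighted manifolds.
The measure contraction property, doubling, a Poincar\'e inequality and heat
kernel bounds are established on the cone in advance. Finally the form is matched
with the Cheeger energy through its intrinsic distance. The later article
\cite{k2} covers much more general warped products, which we do not consider. It
keeps this strategy, including Weyl's criterion and an a priori measure
contraction property, the latter from \cite{cks}.

None of these steps appears below. We use the characterization of $RCD^*$ by
Bochner's inequality and the general properties of $RCD^*$ spaces listed in
Section \ref{sec:rcd}. No result on the Sobolev spaces or the curvature of cones
is assumed.

\paragraph{Outline of the proof}
Let $f=\sin_K$ be the warping function, let primes denote radial derivatives, and
let $B(q)=\Gamma_2(q)-(N-1)\Gamma(q)-\frac1N(\Delta q)^2$ be the defect in
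Bochner's inequality on $F$. Written in terms of $u'$ and $q=u/f$, the
$\Gamma_2$-operator of the cone $C$ is
\[
\Gamma_2^C(u)=KN\,\Gamma^C(u)+(u'')^2+\tfrac1N(\Delta^Cu-u'')^2
+2\Gamma(q')+f^{-2}B(q).
\]
So $B\geq0$ gives Bochner's inequality away from the tips. To cross the tips we
take $K=1$ and consider the functions
\[
\sin^\alpha r\;P(\cos r)\,\varphi(x),\qquad P\text{ a polynomial},\quad
-\Delta\varphi=\alpha(\alpha+N-1)\varphi .
\]
Their span contains a basis of eigenfunctions of $\Delta^C$, so there is no
question about cores. The spectral gap of $F$ says precisely that $\alpha=0$ or
$\alpha\geq1$. Hence these functions have bounded gradient, and a cut-off removes
the tips. For the converse we take $K=0$, insert $u=r(\varphi-t)$, and minimize
over the constant $t$ after applying a resolvent. Rescaling takes care of the
other values of $K$.

The route through Bochner's inequality, the relevance of the spectral gap, the
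functions $r(\varphi-t)$ and the use of rescaling are due to Ketterer \cite{k1},
and the identity above reorganizes his computation. Proving Bochner's inequality
on a singular space by means of Lipschitz eigenfunctions and cut-offs is the
method of Honda \cite{honda} and of Bertrand, Ketterer, Mondello and Richard
\cite{bkmr}, who work with spaces that are smooth off the singular set.
Separation of variables on cones is classical, see \cite{ch1}. Propositions
\ref{prop:energy} and \ref{prop:stl} are special cases of results of Gigli and
Han \cite{gh}, and we prove them directly. The argument for the diameter bound
adapts an idea from \cite{bs2}.

\paragraph{Plan of the paper}
Section 2 collects the general theory. Section 3 describes the Cheeger energy of
a cone. Section 4 proves the $\Gamma_2$-identity and Bochner's inequality on the
spherical cone. The two theorems are proved in Section 5.

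\section{Preliminaries on metric measure spaces}

\subsection{First order calculus}

A metric measure space $(X,\de,\m)$ is a complete separable metric space with a
locally finite Borel measure of full support. A single point is allowed, and
counts as an $RCD^*(\kappa,n)$ space for all $\kappa$ and $n$. We refer to
\cite{ags1,ags2} for the following notions.

The slope of $u$ is $\lip u(x)=\limsup_{y\to x}|u(y)-u(x)|/\de(x,y)$, and is $0$
at isolated points. The Cheeger energy $\Ch$ is the $L^2$-lower semicontinuous
envelope of $\frac12\int(\lip u)^2d\m$ on Lipschitz functions, and $W^{1,2}(X)$
is the set where it is finite. One has $2\Ch(u)=\int|\nabla u|^2d\m$, where the
minimal weak upper gradient $|\nabla u|$ is the smallest $L^2$-limit of
$\lip u_k$ along Lipschitz functions $u_k\to u$ in $L^2$. It is local and obeys
the chain rule. The space has the \emph{Sobolev-to-Lipschitz property} if each
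$u\in W^{1,2}(X)$ with $|\nabla u|\leq1$ has a $1$-Lipschitz representative.

If $\Ch$ is quadratic, $X$ is called \emph{infinitesimally Hilbertian}. Then
Lipschitz functions are dense in the Hilbert space $W^{1,2}(X)$, the map
$\Gamma(u)=|\nabla u|^2$ polarizes to a bilinear map $\Gamma(u,v)$, and $2\Ch$ is
a Dirichlet form with self-adjoint generator $\Delta$. Put
\[
D(\Gamma_2)=\{u\in D(\Delta):\Delta u\in W^{1,2}\},\qquad
\cT(X)=\{\psi\in D(\Delta):\psi\geq0,\ \psi,\Delta\psi\in L^\infty\}.
\]
For $g,h\in L^1$ we say that $\Delta g+h\geq0$ holds \emph{weakly} if
$\int(g\Delta\psi+h\psi)\,d\m\geq0$ for all $\psi\in\cT(X)$, and likewise for
equalities. For instance, the chain rule and truncation give
\begin{equation}\label{eq:square}
\tfrac12\Delta(p^2)=p\Delta p+\Gamma(p)\quad\text{weakly, for }p\in D(\Delta).
\end{equation}
Set $\Gamma_2(u)=\frac12\Delta\Gamma(u)-\Gamma(u,\Delta u)$. The Bakry--\'Emery
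condition $BE(\kappa,n)$ is Bochner's inequality
\[
\Gamma_2(u)\geq\kappa\Gamma(u)+\tfrac1n(\Delta u)^2
\quad\text{weakly, for all }u\in D(\Gamma_2).
\]

For compact $X$ we use the resolvents $R_j=j(j-\Delta)^{-1}$. They are symmetric,
positive contractions of every $L^p$ with $R_j1=1$, and they converge strongly to
the identity in $L^1$, $L^2$ and $W^{1,2}$ as $j\to\infty$. Since
$\Delta R_j\psi=j(R_j\psi-\psi)$, we have $R_j\psi\in\cT(X)$ for every bounded
$\psi\geq0$.

\begin{lemma}\label{lem:min}
Let $X$ be compact and infinitesimally Hilbertian, $g,h\in L^1$ and $w\in L^2$.
If $\Delta g+h+(w-t)^2\geq0$ weakly for every $t\in\R$, then $\Delta g+h\geq0$
weakly.
\end{lemma}

\begin{proof}
Testing with $R_j\psi$ for all bounded $\psi\geq0$ gives
\[
j(R_jg-g)+R_jh+R_j(w^2)-2tR_jw+t^2\geq0\quad\text{a.e.}
\]
Outside one null set this holds for all rational $t$, hence for all real $t$. At
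the point $x$ take $t=R_jw(x)$. Multiplying by $\psi\in\cT(X)$ and integrating,
we get
\[
\int(R_jg\,\Delta\psi+R_jh\,\psi)\,d\m\geq
\int\big((R_jw)^2-R_j(w^2)\big)\psi\,d\m .
\]
As $j\to\infty$, the left side tends to $\int(g\Delta\psi+h\psi)\,d\m$ and the
right side to $0$.
\end{proof}

\begin{lemma}\label{lem:local}
Let $X$ be compact with the Sobolev-to-Lipschitz property. If $\varphi$ is
Lipschitz, $g$ is continuous and $|\nabla\varphi|^2\leq g$ a.e., then
$(\lip\varphi)^2\leq g$ everywhere.
\end{lemma}

\begin{proof}
Fix $x$ and $\ell>\sqrt{g(x)}$, and choose $\rho>0$ with $g\leq\ell^2$ on
$B_\rho(x)$. The continuous function
$v=\min\{|\varphi-\varphi(x)|,\ \ell(\rho-\de(x,\cdot))^+\}$ satisfies
$|\nabla v|\leq\ell$ a.e. by locality, so it is $\ell$-Lipschitz. Near $x$ it
equals $|\varphi-\varphi(x)|$. Hence $\lip\varphi(x)\leq\ell$.
\end{proof}

\subsection{The Riemannian curvature-dimension condition}\label{sec:rcd}

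For $\kappa\in\R$ and $1\leq n<\infty$, a space is $RCD^*(\kappa,n)$ if it is
infinitesimally Hilbertian and satisfies the reduced curvature-dimension
condition $CD^*(\kappa,n)$ of \cite{bs1}. The definition enters only through the
following known results.

\begin{theorem}[{\cite[Theorem 7]{eks}}, see also \cite{ams}]\label{thm:eks}
An $RCD^*(\kappa,n)$ space satisfies $BE(\kappa,n)$ and has the
Sobolev-to-Lipschitz property. Conversely, a compact, geodesic, infinitesimally
Hilbertian space with these two properties is $RCD^*(\kappa,n)$.
\end{theorem}

\begin{theorem}\label{thm:facts}
Let $X$ be an $RCD^*(\kappa,n)$ space.
\begin{itemize}
\item[(i)] $X$ is proper and geodesic. Multiplying its distance by $\rho>0$ and
its measure by a positive constant gives an $RCD^*(\kappa/\rho^2,n)$ space. A
pointed measured Gromov--Hausdorff limit of $RCD^*(\kappa_k,n)$ spaces with
$\kappa_k\to0$ is $RCD^*(0,n)$. See \cite{bs1,eks,gms}.
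\item[(ii)] Let $\kappa\geq0$. The set of midpoints between two compact sets
$A_0,A_1$ of positive measure has measure at least $\min\{\m(A_0),\m(A_1)\}$. The
ratio $\m(B_\rho(x))/\rho^n$ is nonincreasing in $\rho$, and the Hausdorff
dimension of $X$ is at most $n$. See \cite[Section 2]{sturm}.
\item[(iii)] Let $\kappa\geq0$. Then $|\nabla u|=\lip u$ a.e. for every Lipschitz
$u\in W^{1,2}(X)$. This is Cheeger's theorem \cite{ch2}, which applies by (ii) and
\cite{rajala}.
\item[(iv)] Let $\kappa\geq0$ and let $X$ be compact. Then $L^2(X)$ has an
orthonormal basis of Lipschitz eigenfunctions of $-\Delta$ \cite{hk,jiang}. Every
nonzero eigenvalue is at least $\kappa n/(n-1)$ if $n>1$
\cite[Theorem 4.22]{eks}, and is always at least $\pi^2/(\diam X)^2$
\cite[Theorem 1.2]{jz}.
\end{itemize}
\end{theorem}

We also need an observation of Savar\'e \cite[Lemma 3.2]{savare}.

\begin{lemma}\label{lem:savare}
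Let $X$ be a compact $RCD^*(0,n)$ space. If $\varphi\in D(\Gamma_2)$ is
Lipschitz, then $\Gamma(\varphi)\in W^{1,2}(X)$.
\end{lemma}

\begin{proof}
The function $g=\Gamma(\varphi)$ is bounded. Testing Bochner's inequality with
$R_jg$ gives
$-\frac12\int g\,\Delta R_jg\,d\m\leq\|g\|_\infty\|\Gamma(\varphi,\Delta\varphi)\|_1$.
By the spectral theorem the left side increases to $\Ch(g)$.
\end{proof}

\section{$(K,N)$-cones and their Cheeger energy}

\subsection{Cones and rescaling}

Let $\sin_K$ solve $f''+Kf=0$, $f(0)=0$, $f'(0)=1$. Let $I=(0,\pi/\sqrt K)$ if
$K>0$, and $I=(0,\infty)$ otherwise.

\begin{definition}\label{def:cone}
The \emph{$(K,N)$-cone} $C=\Con_K^N(F)$ is $\bar I\times F$ with the measure
$d\m_C=\sin_K^Nr\,dr\,d\m_F$ and the distance $\de_C=\de_C((r,x),(s,y))\in\bar I$
given by
\begin{equation}\label{eq:dist}
\sin_K^2\frac{\de_C}2=\sin_K^2\frac{r-s}2
+\sin_Kr\,\sin_Ks\,\sin^2\frac{\de_F(x,y)\wedge\pi}2 .
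\end{equation}
For each $r\in\partial I$ the slice $\{r\}\times F$ is identified to a point,
called a \emph{tip}.
\end{definition}

Formula \eqref{eq:dist} is the law of cosines in half-angle form. Multiplying the
distance by $\rho$ and the measure by $\rho^{N+1}$ turns $\Con_K^N(F)$ into
$\Con_{K/\rho^2}^N(F)$.

\begin{lemma}\label{lem:blowup}
Let $K\in\R$ and $N\geq0$. If $\Con_K^N(F)$ is $RCD^*(KN,N+1)$, then $F$ is
compact and $\Con_0^N(F)$ is $RCD^*(0,N+1)$.
\end{lemma}

\begin{proof}
For $r\in I$ the slice $\{r\}\times F$ is homeomorphic to $F$ and is closed and
bounded in a proper space. So $F$ is compact and $\m_F$ is finite. By scaling,
$\Con_{K/\rho^2}^N(F)$ is $RCD^*(KN/\rho^2,N+1)$. As $\rho\to\infty$, its distance
and density converge to those of $\Con_0^N(F)$, uniformly on each ball
$[0,R]\times F$ about the tip. Now apply Theorem \ref{thm:facts}(i).
\end{proof}

\subsection{The Cheeger energy}

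For the rest of Section 3 and in Section 4, $F$ is compact, $N\geq1$,
$K\in\{0,1\}$, $f=\sin_K$ and $C=\Con_K^N(F)$. A prime denotes $\partial_r$. The
operators $\lip^F$, $\Gamma$ and $\Delta$ belong to $F$ and act on the slices
$u(r,\cdot)$, while those of the cone carry a superscript $C$. We put
\[
Au=u''+N\frac{f'}fu',\qquad Lu=Au+f^{-2}\Delta u,\qquad
G(u,v)=u'v'+f^{-2}\Gamma(u,v),
\]
and $G(u)=G(u,u)$. The operator $A$ is symmetric for $f^Ndr$.

One family of cut-offs serves throughout. The function
$\sigma(r)=\int_1^rf^{-N}ds$ satisfies $A\sigma=0$, and it diverges at the tips
because $N\geq1$. Fix $\chi\in C_c^\infty(\R)$ with $0\leq\chi\leq1$ and
$\chi(0)=1$, and let $\chi_k=\chi(\sigma/k)$. Then $\chi_k$ vanishes near the tips
and $\chi_k\to1$ pointwise on $I$. Since
$A\chi_k=k^{-2}\chi''(\sigma/k)(\sigma')^2$, the substitution $t=\sigma/k$ gives
\begin{equation}\label{eq:cutoff}
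\int_I\big((\chi_k')^2+|A\chi_k|\big)f^Ndr\leq
\frac1k\int_\R\big(\chi'(t)^2+|\chi''(t)|\big)dt\longrightarrow0 .
\end{equation}

By \eqref{eq:dist}, the distance $\de_C$ is bi-Lipschitz equivalent to the product
distance on $J\times F$ for each compact $J\subset I$, and
\begin{equation}\label{eq:asymp}
\de_C((r,x),(s,y))^2=(1+o(1))\big((s-r)^2+f(r)^2\de_F(x,y)^2\big)
\end{equation}
as $(s,y)\to(r,x)\in I\times F$. Let $\cS$ be the space of Lipschitz functions $u$
with compact support in $I\times F$ for which $u'$ exists and is continuous.

\begin{lemma}\label{lem:slope}
If $u$ is Lipschitz and $u'$ is continuous near a point of $I\times F$, then at
that point
\[
(\lip^Cu)^2=(u')^2+f^{-2}(\lip^Fu)^2 .
\]
\end{lemma}

\begin{proof}
At the point $(r,x)$ we have
\[
u(s,y)-u(r,x)=(u'(r,x)+o(1))(s-r)+u(r,y)-u(r,x).
\]
So ``$\leq$'' follows from \eqref{eq:asymp} and the Cauchy--Schwarz inequality. For
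``$\geq$'', let $\ell=\lip^Fu(r,x)$. If $\ell=0$, take $y=x$. Otherwise let
$y\to x$ along a sequence with $(u(r,y)-u(r,x))/\de_F(x,y)\to\pm\ell$, and take
$s-r=\pm u'(r,x)f(r)^2\de_F(x,y)/\ell$ with the same sign.
\end{proof}

\begin{proposition}\label{prop:energy}
Suppose that $F$ is infinitesimally Hilbertian and that
$\Gamma(\varphi)=(\lip^F\varphi)^2$ a.e. for all Lipschitz $\varphi$. Then $C$ is
infinitesimally Hilbertian and $\cS$ is dense in $W^{1,2}(C)$. If
$u\in W^{1,2}(C)$, then $u(\cdot,x)\in W^{1,2}_{loc}(I)$ for a.e. $x$,
$u(r,\cdot)\in W^{1,2}(F)$ for a.e. $r$, and $\Gamma^C(u)=G(u)$ a.e.
\end{proposition}

\begin{proof}
\textbf{1.} We claim that each $u\in W^{1,2}(C)$ is the $L^2$-limit of functions
$u_k\in\cS$ with $\limsup\int(\lip^Cu_k)^2d\m_C\leq2\Ch^C(u)$. By the definition of
$\Ch^C$, it suffices to approximate a Lipschitz function $v$ with
$v,\lip^Cv\in L^2$ by elements of $\cS$, with arbitrarily small error in $L^2$ and
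arbitrarily small increase of $\|\lip^Cv\|_2$.

If $K=0$, multiply by $(1-(r-R)^+)^+$ with $R$ large. This lets us assume that $v$
is bounded and has bounded support. Next,
$\lip^C(\chi_kv)\leq\lip^Cv+\|v\|_\infty|\chi_k'|$, so by \eqref{eq:cutoff} we may
assume that $v$ is supported in the interior of $J\times F$, for a compact interval
$J\subset I$. Let $v_\varepsilon=\eta_\varepsilon*v\in\cS$ be a standard
mollification in the variable $r$, and put
\begin{equation}\label{eq:theta}
\theta_\varepsilon=\sup\{f(r-s)/f(r):r\in J,\ |s|\leq\varepsilon\}.
\end{equation}
Then $1\leq\theta_\varepsilon\to1$. By \eqref{eq:asymp} and Fatou's lemma,
$\lip^Cv_\varepsilon\leq\theta_\varepsilon\,\eta_\varepsilon*\lip^Cv$. The right
side tends to $\lip^Cv$ in $L^2$, and $v_\varepsilon\to v$ in $L^2$. This proves
the claim.

\smallskip\noindent
\textbf{2.} Let $H$ be the space of $u\in L^2(C)$ whose slices are as in the
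statement and for which $\int G(u)\,d\m_C<\infty$. It is a Hilbert space with
squared norm $\int(u^2+G(u))\,d\m_C$. Let $H_0$ be the closure of $\cS$ in $H$. By
Lemma \ref{lem:slope} and the hypothesis, $(\lip^Cu)^2=G(u)$ a.e. for $u\in\cS$.

If $u\in W^{1,2}(C)$, the sequence from step 1 is bounded in $H_0$, so it converges
weakly to $u$. Hence $u\in H_0$ and $\int G(u)\,d\m_C\leq\int|\nabla u|^2d\m_C$.
Conversely, if $u_k\in\cS$ and $u_k\to u$ in $H$, then $\lip^Cu_k\to\sqrt{G(u)}$ in
$L^2$. Hence $u\in W^{1,2}(C)$ and $|\nabla u|^2\leq G(u)$ a.e. Together these give
$W^{1,2}(C)=H_0$ and $|\nabla u|^2=G(u)$.
\end{proof}

\begin{corollary}\label{cor:products}
Under the hypotheses of Proposition \ref{prop:energy} the following hold.
\begin{itemize}
\item[(i)] If $a$ is Lipschitz with compact support in $I$ and
$\varphi\in W^{1,2}(F)$, then $a(r)\varphi(x)\in W^{1,2}(C)$.
\item[(ii)] Let $u=\sum a_i\varphi_i$ be a finite sum with $a_i\in C^\infty(I)$ and
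$\varphi_i\in D(\Delta)$. If $u\in W^{1,2}(C)$ and $Lu\in L^2(C)$, then
$u\in D(\Delta^C)$ and $\Delta^Cu=Lu$.
\end{itemize}
\end{corollary}

\begin{proof}
For (i), approximate $a$ by smooth functions and $\varphi$ by Lipschitz functions.
The products lie in $\cS$ and converge in $H$. For (ii), integration by parts in
each variable gives $\int G(u,v)\,d\m_C=-\int v\,Lu\,d\m_C$ for $v\in\cS$, and $\cS$
is dense.
\end{proof}

\subsection{The Sobolev-to-Lipschitz property}

\begin{proposition}\label{prop:stl}
Let $F$ be $RCD^*(N-1,N)$ with $\diam F\leq\pi$. Then $C=\Con_1^N(F)$ is compact,
geodesic and infinitesimally Hilbertian, and it has the Sobolev-to-Lipschitz
property.
\end{proposition}

\begin{proof}
By Theorem \ref{thm:facts}, $F$ is compact and geodesic and Proposition
\ref{prop:energy} applies. The part of $C$ over a minimal geodesic of $F$ is
isometric to a convex lune in the unit sphere, so $C$ is geodesic. It remains to
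consider $u\in W^{1,2}(C)$ with $G(u)\leq1$.

\smallskip\noindent
\textbf{1.} Since $|u'|\leq1$, the map $r\mapsto u(r,\cdot)$ has a version that is
$1$-Lipschitz from $[0,\pi]$ to $L^\infty(F)$. For a.e. $r$ we have
$\Gamma(u(r,\cdot))\leq f(r)^2$, so $u(r,\cdot)$ has an $f(r)$-Lipschitz
representative. By uniform convergence this is true for every $r\in[0,\pi]$. These
representatives define a Lipschitz function on $[0,\pi]\times F$ that is constant
on both ends. So we may assume that $u$ is continuous on $C$.

\smallskip\noindent
\textbf{2.} Fix a compact interval $J\subset I$. For small $\varepsilon$ let
$u_\varepsilon=\eta_\varepsilon*u$ near $J\times F$, and let $\theta_\varepsilon$ be
as in \eqref{eq:theta}. For each $r\in J$, Jensen's inequality gives
\[
(u_\varepsilon')^2+f^{-2}\Gamma(u_\varepsilon)\leq
\theta_\varepsilon^2\,\eta_\varepsilon*G(u)\leq\theta_\varepsilon^2
\quad\text{a.e. on }F.
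\]
Because $u_\varepsilon'$ is continuous, Lemma \ref{lem:local} shows that the outer
inequality holds at every point with $(\lip^Fu_\varepsilon)^2$ in place of
$\Gamma(u_\varepsilon)$. By Lemma \ref{lem:slope},
$\lip^Cu_\varepsilon\leq\theta_\varepsilon$ everywhere on $J\times F$. Letting
$\varepsilon\to0$, we see that $u$ is $1$-Lipschitz along every geodesic in
$J\times F$, and $J$ was arbitrary. A minimal geodesic meets each tip at most once
and $u$ is continuous, so $u$ is $1$-Lipschitz on $C$.
\end{proof}

\section{Cones and the Bakry--\'Emery condition}

\subsection{The $\Gamma_2$-identity}

Let $F$ be infinitesimally Hilbertian. For $q\in D(\Gamma_2)$ put
\[
B(q)=\Gamma_2(q)-(N-1)\Gamma(q)-\tfrac1N(\Delta q)^2 .
\]
Thus $BE(N-1,N)$ for $F$ means that $B(q)\geq0$ weakly for all such $q$.

\begin{proposition}\label{prop:identity}
Let $u=\sum a_i\varphi_i$ be a finite sum with $a_i\in C^\infty(I)$ and
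$\varphi_i\in D(\Gamma_2)$, and let $q=u/f$. Then for each $r\in I$, weakly on $F$,
\begin{equation}\label{eq:identity}
\tfrac12LG(u)-G(u,Lu)=KN\,G(u)+(u'')^2+\tfrac1N(Lu-u'')^2+2\Gamma(q')+f^{-2}B(q).
\end{equation}
\end{proposition}

\begin{proof}
Put $p=u'$ and $c=f'/f$. Then $f^{-2}=c^2+K=-c'$ and $p/f=q'+cq$. Moreover
\[
G(u)=p^2+\Gamma(q),\qquad G(u,Lu)=p\,(Lu)'+\Gamma(q,Lu/f).
\]
Differentiation in $r$ gives the commutation rules
\[
(Lu)'=Lp-Nf^{-2}p-2cf^{-1}\Delta q,\qquad Lu/f=Lq+2cq'+(Nc^2-K)q .
\]
With \eqref{eq:square} and the bilinearity of $\Gamma$ they yield
\begin{align*}
\tfrac12L(p^2)-p\,(Lu)'&=(p')^2+\Gamma(q'+cq)+Nf^{-2}p^2+2cp\,f^{-1}\Delta q,\\
\tfrac12L\Gamma(q)-\Gamma(q,Lu/f)&=\Gamma(q')+f^{-2}\Gamma_2(q)-2c\,\Gamma(q,q')
+(K-Nc^2)\Gamma(q).
\end{align*}
Add the two lines, express $\Gamma_2(q)$ through $B(q)$, and use $f^{-2}=c^2+K$. The
terms $\Gamma(q,q')$ cancel, and the sum is
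\[
(p')^2+2\Gamma(q')+f^{-2}B(q)+KN\big(p^2+\Gamma(q)\big)
+\tfrac1N\big(Ncp+f^{-1}\Delta q\big)^2 .
\]
Since $Ncp+f^{-1}\Delta q=Lu-u''$, this is \eqref{eq:identity}.
\end{proof}

\subsection{The Bakry--\'Emery condition for the spherical cone}

In this subsection $K=1$, and $F$ is $RCD^*(N-1,N)$ with $\diam F\leq\pi$. Fix an
orthonormal basis of Lipschitz eigenfunctions $\varphi_i$ on $F$, with
$-\Delta\varphi_i=\lambda_i\varphi_i$. Define $\alpha_i\geq0$ by
$\alpha_i(\alpha_i+N-1)=\lambda_i$. By Theorem \ref{thm:facts}(iv), every nonzero
$\lambda_i$ is at least $N$; for $N=1$ this uses the diameter bound. Hence
\begin{equation}\label{eq:gap}
\alpha_i\geq1,\qquad\text{or else}\qquad\alpha_i=0\text{ and }\Gamma(\varphi_i)=0 .
\end{equation}
Let $\cA$ be the linear span of the functions
\begin{equation}\label{eq:modes}
\sin^{\alpha_i}r\;P(\cos r)\,\varphi_i(x),\qquad P\text{ a polynomial}.
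\end{equation}

\begin{lemma}\label{lem:basis}
If $u\in\cA$, then $u$ and $G(u)$ are bounded, $u\in D(\Delta^C)$, and
$\Delta^Cu=Lu\in\cA$. Moreover, $\cA$ contains an orthonormal basis of $L^2(C)$
made of eigenfunctions of $\Delta^C$.
\end{lemma}

\begin{proof}
Let $u$ be the function \eqref{eq:modes}, and drop the index $i$. By
\eqref{eq:gap}, both $u'$ and $\Gamma(u/f)$ are bounded, hence so is $G(u)$. We have
$\chi_ku\in\cS$, and $\chi_ku\to u$ in $H$ by \eqref{eq:cutoff}. So
$u\in W^{1,2}(C)$. The choice of $\alpha$ means that
$(A-\lambda f^{-2})f^\alpha=-\alpha(\alpha+N)f^\alpha$. Therefore
$Lu=\sin^\alpha r\;Q(\cos r)\,\varphi$, where
\[
Q(t)=(1-t^2)P''(t)-(2\alpha+N+1)\,tP'(t)-\alpha(\alpha+N)P(t).
\]
By Corollary \ref{cor:products}(ii), $\Delta^Cu=Lu\in\cA$.

Since $\deg Q\leq\deg P$, the space $\cA$ is a sum of finite-dimensional subspaces
that are invariant under the symmetric operator $\Delta^C$. So it is spanned by
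eigenfunctions. By the Weierstrass theorem, polynomials in $\cos r$ are dense in
$L^2(I,f^{N+2\alpha_i}dr)$ for each $i$. Hence $\cA$ is dense in $L^2(C)$, and
orthonormalizing within each eigenspace gives the basis.
\end{proof}

\begin{theorem}\label{thm:be}
The cone $C=\Con_1^N(F)$ satisfies $BE(N,N+1)$.
\end{theorem}

\begin{proof}
Fix $\Psi\in\cT(C)$. We have to show that
\begin{equation}\label{eq:goal}
\tfrac12\int g\,\Delta^C\Psi\,d\m_C\geq\int h\Psi\,d\m_C,
\end{equation}
where $g=G(u)$ and $h=G(u,\Delta^Cu)+Ng+\frac1{N+1}(\Delta^Cu)^2$, for every
$u\in D(\Gamma_2^C)$. Let $u_k\in\cA$ be the partial sums of $u$ in the basis of Lemma
\ref{lem:basis}. Then $u_k\to u$ and $\Delta^Cu_k\to\Delta^Cu$ in $W^{1,2}(C)$, so the
corresponding $g$ and $h$ converge in $L^1$. We may therefore assume that $u\in\cA$.
Then $g$ and $h$ are bounded.

\smallskip\noindent
\textbf{1.} We have $B\geq0$ by Theorem \ref{thm:eks}, and
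$a^2+\frac1Nb^2\geq\frac1{N+1}(a+b)^2$ for real $a,b$. So \eqref{eq:identity} gives
$\frac12Lg\geq h$ weakly on $F$, for each $r$. The function $g$ is a finite
combination of the functions $\varphi_i\varphi_l$ and $\Gamma(\varphi_i,\varphi_l)$
with coefficients smooth in $r$. These functions lie in $W^{1,2}(F)$, by Lemma
\ref{lem:savare} and polarization. Hence, for each $r$,
\[
\tfrac12\int_F\big(\psi\,Ag-f^{-2}\Gamma(g,\psi)\big)d\m_F\geq\int_Fh\psi\,d\m_F .
\]
This holds first for $\psi\in\cT(F)$, and then for all bounded $\psi\geq0$ in
$W^{1,2}(F)$, because $R_j\psi\to\psi$ in $W^{1,2}(F)$. Take
$\psi=\chi_k(r)\Psi(r,\cdot)$, integrate against $f^Ndr$, and integrate by parts in
$r$. This gives
\begin{equation}\label{eq:cut}
-\tfrac12\int G(g,\chi_k\Psi)\,d\m_C\geq\int h\chi_k\Psi\,d\m_C .
\end{equation}

\noindent
\textbf{2.} By Corollary \ref{cor:products}, $g$ agrees near $\supp\chi_k$ with an
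element of $W^{1,2}(C)$, and $\Delta^C\chi_k=A\chi_k$. By the Leibniz rule
$\chi_k\Psi\in D(\Delta^C)$, and the left side of \eqref{eq:cut} equals
\[
\tfrac12\int g\,\big(\chi_k\Delta^C\Psi+2\chi_k'\Psi'+\Psi\,A\chi_k\big)\,d\m_C .
\]
Here $g$ and $\Psi$ are bounded and $\Psi'\in L^2(C)$. By \eqref{eq:cutoff} the
contributions of the last two terms tend to $0$ as $k\to\infty$. Dominated
convergence in the remaining terms gives \eqref{eq:goal}.
\end{proof}

\section{Proof of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm:one}]
For $K=1$, Proposition \ref{prop:stl} and Theorem \ref{thm:be} verify the hypotheses
of the converse part of Theorem \ref{thm:eks}. The case $K>0$ follows by scaling, and
the case $K=0$ by Lemma \ref{lem:blowup}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
By Lemma \ref{lem:blowup}, $F$ is compact and $C=\Con_0^N(F)$ is $RCD^*(0,N+1)$. From
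now on $K=0$ and $f(r)=r$. Since $C$ is geodesic, any two points of $F$ at distance
less than $\pi$ are joined by a minimal geodesic \cite[Theorem 3.6.17]{bbi}.

\smallskip\noindent
\textbf{1.} \emph{If $N>0$, then $\diam F\leq\pi$ and $F$ is geodesic.} By compactness
it suffices to show that the pairs at distance less than $\pi$ are dense in
$F\times F$. If they are not, there are closed balls $U,V\subset F$ of positive radius
with $\de_F\geq\pi$ on $U\times V$. Let $x\in U$ and $y\in V$, and let $(t,z)$ be a
midpoint of $(r,x)$ and $(s,y)$, where $r,s>0$. Put $\beta=\de_F(x,z)\wedge\pi$ and
$\gamma=\de_F(z,y)\wedge\pi$. Then
\[
\tfrac14(r+s)^2=r^2+t^2-2rt\cos\beta=s^2+t^2-2st\cos\gamma ,
\]
and $\cos\beta+\cos\gamma\leq0$ because $\beta+\gamma\geq\pi$. Averaging the two
equations with weights $s/(r+s)$ and $r/(r+s)$ gives $\frac14(r+s)^2\geq rs+t^2$, that
is, $t\leq\frac12|r-s|$. So all midpoints between $[1,1+\varepsilon]\times U$ and
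$[1,1+\varepsilon]\times V$ lie in $[0,\varepsilon]\times F$. Theorem
\ref{thm:facts}(ii) now gives
\[
\varepsilon^{N+1}\m_F(F)\geq\varepsilon\min\{\m_F(U),\m_F(V)\},
\]
which fails for small $\varepsilon$.

\smallskip\noindent
\textbf{2.} \emph{The case $N<1$.} The cone over a nonconstant geodesic of $F$ contains
a flat sector, of Hausdorff dimension $2>N+1$. So $F$ contains no such geodesic. If
$N>0$, step 1 shows that $F$ is a point. If $N=0$, distinct points of $F$ have distance
at least $\pi$. The nonincreasing ratio $\m_C(B_\rho((1,x)))/\rho$ then equals
$2\m_F(\{x\})$ for $\rho<1$, and tends to $\m_F(F)$ as $\rho\to\infty$. So every point
carries at least half of the mass, and there are at most two points. This proves (2).

\smallskip
Now let $N\geq1$. We verify the remaining hypotheses of Theorem \ref{thm:eks} for $F$.

\smallskip\noindent
\textbf{3.} \emph{$F$ is infinitesimally Hilbertian.} Fix $0\neq a\in C_c^\infty(I)$. For
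Lipschitz $\varphi$ on $F$, Lemma \ref{lem:slope} and Theorem \ref{thm:facts}(iii),
applied to $C$, give
\[
2\Ch^C(a\varphi)=\int_I(a')^2r^Ndr\int_F\varphi^2d\m_F
+\int_Ia^2r^{N-2}dr\int_F(\lip^F\varphi)^2d\m_F .
\]
The left side is quadratic and $L^2$-lower semicontinuous in $\varphi$. Hence so is
$\int(\lip^F\varphi)^2d\m_F$ on Lipschitz functions. Lower semicontinuity means that it
equals $2\Ch^F(\varphi)$, so $|\nabla\varphi|=\lip^F\varphi$ a.e. By approximation, the
parallelogram law on Lipschitz functions gives
\[
\Ch^F(\varphi+\psi)+\Ch^F(\varphi-\psi)\leq2\Ch^F(\varphi)+2\Ch^F(\psi)
\]
on $W^{1,2}(F)$. Applying this to $\varphi+\psi$ and $\varphi-\psi$ gives the reverse
inequality. So $\Ch^F$ is quadratic, and Proposition \ref{prop:energy} and Corollary
\ref{cor:products} apply.

\smallskip\noindent
\textbf{4.} \emph{$F$ has the Sobolev-to-Lipschitz property.} Let
$\varphi\in W^{1,2}(F)$ with $\Gamma(\varphi)\leq1$, and suppose first that
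$|\varphi|\leq M$. The function $a(r)=(1-2|r-1|)^+$ satisfies $a\leq r$, so
$G(a\varphi)\leq1+4M^2$. Hence $a\varphi$ has a $\sqrt{1+4M^2}$-Lipschitz representative
on $C$. By Fubini's theorem and continuity, its restriction to $\{1\}\times F$
represents $\varphi$. Since $\de_C((1,x),(1,y))\leq\de_F(x,y)$, we may thus assume that
$\varphi$ is $\sqrt{1+4M^2}$-Lipschitz.

Now apply this to the truncation of $\varphi-\varphi(x)$ at $\pm\varepsilon$, which equals
$\varphi-\varphi(x)$ near $x$. We get $\lip^F\varphi(x)\leq\sqrt{1+4\varepsilon^2}$ for all
$x$ and all $\varepsilon>0$. As $F$ is geodesic, $\varphi$ is $1$-Lipschitz. For general
$\varphi$, all truncations therefore have oscillation at most $\pi$, so $\varphi$ is bounded
and the same conclusion holds.

\smallskip\noindent
\textbf{5.} \emph{$F$ satisfies $BE(N-1,N)$.} Let $\varphi\in D(\Gamma_2)$, $t\in\R$ and
$\psi\in\cT(F)$. Choose $a,b\in C_c^\infty(I)$ with $b\geq0$, $b\neq0$, and $a(r)=r$ near
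$\supp b$. By Corollary \ref{cor:products}, $u=a\,(\varphi-t)$ lies in $D(\Gamma_2^C)$ and
$b\psi$ lies in $\cT(C)$. Near $\supp b$ we have $q=\varphi-t$, $q'=0$, $u''=0$ and
$Lu=(\Delta\varphi+N(\varphi-t))/r$. There \eqref{eq:identity} reads
\[
\tfrac12LG(u)-G(u,Lu)=r^{-2}E_t,\qquad
E_t=B(\varphi)+\tfrac1N(\Delta\varphi+N\varphi-Nt)^2 .
\]
Test the inequality $\Gamma_2^C(u)\geq0$ with $b\psi$, and integrate by parts in $r$. The
result is that $\int_Ibr^{N-2}dr$ times the value of $E_t$ on $\psi$ is nonnegative. Hence
$E_t\geq0$ weakly on $F$ for every $t\in\R$. Lemma \ref{lem:min}, with
$w=(\Delta\varphi+N\varphi)/\sqrt N$, gives $B(\varphi)\geq0$.

\smallskip
By steps 1, 3, 4 and 5 and Theorem \ref{thm:eks}, $F$ is $RCD^*(N-1,N)$ and
$\diam F\leq\pi$. This proves (1).
\end{proof}

\end{document}
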